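# Boundedness for smooth threefolds in fivefolds of Picard number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a complex projective manifold of dimension $n+2$ whose Néron–Severi group is $\mathbb Z$. For $n\ge3$, the known boundedness theorems for smooth $n$-folds $X\subset V$ need further hypotheses on the cohomology of $V$. We prove, with no such hypothesis, that the smooth $n$-folds swept out by $(n-2)$-dimensional subvarieties of degree at most $b$ have bounded degree. In particular, if $V$ is a fivefold and $\varepsilon>0$, then $K_X+\varepsilon H$ is big for all smooth threefolds $X\subset V$ outside finitely many families. We also bound the degree of all smooth $X$ not of general type when the algebraic part of $H^4(V,\mathbb Q)$ has rank one.

## 0. Introduction

Let $V\subset\mathbb P^M$ be a smooth complex projective variety of dimension $n+2\ge4$ and degree $s$, with hyperplane class $H$. We assume throughout that $NS(V)\simeq\mathbb Z$. A set of subvarieties of $V$ is *bounded* if their degrees are bounded. Smooth members of such a set lie in finitely many components of the Hilbert scheme.

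**Boundedness problem.** *Do the smooth codimension two subvarieties of $V$ that are not of general type form a bounded set?*

For $V=\mathbb P^4$ the answer is yes by Ellingsrud and Peskine [EP], whose theorem contains the conjecture of Hartshorne and Lichtenbaum on rational surfaces. Braun, Ottaviani, Schneider and Schreyer [BOSS] treated $\mathbb P^5$, and Schneider [S] treated the larger projective spaces. Quadrics were handled in [AS], [dC] and [FO].

General ambient varieties were studied by Ciliberto and Di Gennaro [CD], and later in their work with Beorchia [BCD]. For $n=2$ they need no further assumption. For $n=3,4$ they require the algebraic part of $H^{4n-8}(V,\mathbb Q)$ to have rank one, and for $n\ge5$ they require this of both $H^4$ and $H^6$. These conditions force the class of $X$ to be a multiple of $H^2$. They already fail for a hyperplane section of the Grassmannian $Gr(2,5)$.

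Our first result removes the condition on $H^6$. The second, which is the main one, removes all these conditions for varieties swept out by subvarieties of bounded degree.

**Theorem 1.** *If every algebraic class in $H^4(V,\mathbb Q)$ is a multiple of $H^2$, then the smooth codimension two subvarieties of $V$ not of general type form a bounded set.*

**Theorem 2.** *Let $n\ge3$ and fix an integer $b$. Consider the smooth $n$-folds $X\subset V$ whose general point lies on a subvariety of $X$ of dimension $n-2$ and degree at most $b$. They form a bounded set.*

**Corollary 3.** *Let $\dim V=5$ and $\varepsilon>0$. Then $K_X+\varepsilon H$ is big for every smooth threefold $X\subset V$ of sufficiently large degree.*

Theorem 2 covers scrolls and quadric fibrations over curves and surfaces. For $n=3$ it says that the covering degree of $X$, in the sense of [CCZ], tends to infinity with $\deg X$.

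These results do not answer the boundedness problem in full. For an arbitrary fivefold $V$ they leave open, for example, threefolds fibred in rational or elliptic curves of unbounded degree. The bound in Theorem 2 is not effective.

The main tool is an estimate for the ramification of a generic projection (Proposition 2.1). It places the curves covering $X$ in a four-dimensional family covering $V$. We then study the divisor of curves in that family which meet $X$.

## 1. Basic background

Here we collect the known results that we use.

**Lemma 1.1.**

1. *If $P,P',P''$ are nef divisors on a smooth surface, then $(P'P'')\,P^2\le2(PP')(PP'')$.*
2. *If $L,H$ are nef divisors on an $n$-fold, the sequence $L^jH^{n-j}$ is log-concave. If $L^n>nL^{n-1}H$, then $L-H$ is big.*

*Proof.* For (1), apply the Hodge index theorem to the components of $P'$ and $P''$ orthogonal to $P$. For (2), see [L, §1.6 and Theorem 2.2.15]. ∎

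**Theorem 1.2.** *Fix positive integers $a$ and $\lambda$. Let $X\subset V$ be a smooth $n$-fold of degree $d$ lying on a prime divisor of $V$ of degree at most $a$. If $d$ is large enough, then $K_X-\lambda H$ is effective.*

*Proof.* By [BCD, Theorem 1.1], $p_g(X)\ge cd^{n+1}$ for large $d$, with $c>0$ depending only on $n$ and $a$. A smooth hyperplane section has geometric genus $O(d^n)$, and $h^0(K_X-\lambda H)\ge p_g(X)-\lambda p_g(X\cap H)$. ∎

**Theorem 1.3.** *An irreducible variety $Z\subset\mathbb P^r$ of codimension $e$ is a component of an intersection of $e$ hypersurfaces whose degrees have product at most $c(r)\deg Z$.*

*Proof.* See [CP] and [W, §5]. ∎

**Theorem 1.4.** *Let $B$ be a smooth projective fourfold.*

1. *A real divisor class $\theta$ is pseudoeffective if $\theta P^3\ge0$ for all very ample divisors $P$ on all smooth birational models $B'\to B$.*
2. *Let $G$ be a big $\mathbb Q$-divisor, and let $P_j$ be the moving part of $|jG|$ on a resolution of its base locus. Then, over sufficiently divisible $j$,*
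$$\operatorname{vol}G=\lim P_j^4/j^4=\lim P_j^3G/j^3 .$$

*Proof.* These are the duality theorem and the orthogonality estimate of [BDPP], together with Fujita approximation. The proof of duality uses only classes of the form $P^3$. See also [L, §11.4]. ∎

**Lemma 1.5.** *Let $W$ be an integral Gorenstein surface, and let $g:\widetilde W\to W$ be the minimal resolution of its normalization. Then $g^*K_W=K_{\widetilde W}+\Delta$, where $\Delta$ is effective and lies over $\operatorname{Sing}W$.*

*Proof.* On the normalization, $\Delta$ pushes forward to the conductor, which is effective. Since $-\Delta$ is relatively nef, the negativity lemma applies. ∎

## 2. Boundedness in codimension two for ambient varieties of Picard number one

Let $X\subset V$ be a smooth irreducible $n$-fold of degree $d\ge2$, with normal bundle $N$ in $V$. The letter $C$ denotes positive constants independent of $X$. Fix $t\ge0$ such that $T_V(t)$ is globally generated. Then $N(t)$ is globally generated too.

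For the globally generated bundle $Q=N_{X/\mathbb P^M}(-1)$, put
$$L=c_1(Q)=K_X+(n+1)H,\qquad \sigma=c_2(Q),\qquad \delta=LH^{n-1}/d\ge1 .$$
The classes $\sigma$ and $L^2-\sigma$ are pulled back from Schubert classes, so they are nonnegative on surfaces. The normal bundle sequence and the self-intersection formula $c_2(N)=[X]|_X$ give
$$\sigma=[X]|_X+(q-1)LH+\eta|_X. \tag{1}$$
Here $c_1(N_{V/\mathbb P^M}(-1))\equiv qH$ with $q\ge0$, and $\eta$ is a fixed algebraic class on $V$.

Write $[X]=\frac dsH^2+\xi$. Since $NS(V)$ has rank one, $\xi$ is primitive. By the Hodge–Riemann relations, $\|\xi\|^2=\xi^2H^{n-2}$ defines a norm on real primitive $(2,2)$-classes. Hence
$$\delta^2d\ \ge\ L^2H^{n-2}\ \ge\ \sigma H^{n-2}\ \ge\ d^2/s-C\delta d. \tag{2}$$
In particular $d\le C\delta^2$.

**Examples 2.0.** In $\mathbb P^1\times\mathbb P^4$, a general complete intersection of bidegrees $(0,1)$ and $(a,1)$ is a smooth scroll in planes for every $a$. So Theorem 2 needs the hypothesis on $NS(V)$.

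A general hyperplane section of $Gr(2,5)$ satisfies that hypothesis. It contains the quadric threefold cut on $Gr(2,4)$, for which $\xi\ne0$.

For an irreducible $n$-fold $Z\subset\mathbb P^r$, let $\sigma_k(Z)$ be the degree of the ramification locus of a generic projection $Z_{\rm reg}\to\mathbb P^{n+k-1}$. By Kleiman's transversality theorem, it equals $c_k(Q)H^{n-k}$ on the closure of the graph of the Gauss map, where $Q$ is the universal quotient bundle.

**Proposition 2.1.** *If $\sigma_k(Z)>0$, then a generic projection of $Z$ to $\mathbb P^{n+k+1}$ lies on a hypersurface of degree at most $c(n)(\deg Z)^2/\sigma_k(Z)$.*

*Proof.* The projection changes neither $\deg Z$ nor $\sigma_k(Z)$, so we may assume $r=n+k+1$. By Theorem 1.3, $Z$ is a component of $\{f_0=\dots=f_k=0\}$, where the degrees $a_0\le\dots\le a_k$ satisfy $\prod a_i\le c\deg Z$.

Choose forms $g_i$ of degree $a_i$ defining a smooth complete intersection. Then $Z_z=\{f_i+zg_i=0\}$ is a smooth complete intersection for general $z\in\mathbb C$.

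The limit at $z=0$ of the Gauss graphs of $Z_z$ contains the Gauss graph of $Z$; compare [K]. Indeed, the closure of the family contains $Z$ as a divisor. On its normalization, near a general point of a divisor over $Z$, we have $z=u^m$ for a local coordinate $u$. The tangent spaces to the level sets of $u$ converge to that of $\{u=0\}$, which maps isomorphically to the tangent space of $Z$.

The class $c_k(Q)H^{n-k}$ is nonnegative on every component of the limit. On $Z_z$ we have $Q=\bigoplus\mathcal O(a_i-1)$. Therefore
$$\sigma_k(Z)\le\sigma_k(Z_z)\le(k+1)\,a_1\cdots a_k\prod a_i\le(k+1)c^2(\deg Z)^2/a_0 .\qquad∎$$

The next two statements follow the method of [EP] and [CD].

**Lemma 2.2.** *Let $E$ be a globally generated bundle of rank two on a smooth surface, and let $E\to\mathcal O(P)$ be a nonzero map. Then $c_2(E)\le c_1(E)P$.*

*Proof.* After blowing up, the image is a globally generated line bundle $\mathcal O(P')$ with $P-P'$ effective. Then $c_2(E)=(c_1(E)-P')P'\le c_1(E)P$. ∎

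**Proposition 2.3.** *$X$ lies on a prime divisor of $V$ of degree at most $Cd/\delta$, and $\|\xi\|^2\le Cd^3/\delta^2$.*

*Proof.* Let $p:V\to\mathbb P^{n+2}$ be a generic projection. By Proposition 2.1 with $k=1$, a hypersurface of least degree containing $p(X)$ has degree at most $Cd/\delta$. By minimality it is smooth at the general point of $p(X)$.

Let $W$ be the component of its preimage containing $X$. Then $W\equiv aH$ with $1/s\le a\le Cd/\delta$, and $W$ is smooth at the general point of $X$. Apply Lemma 2.2 to $N(t)\to\mathcal O(W+tH)$ on a general surface section of $X$. This gives
$$c_2(N)H^{n-2}\le a\,c_1(N)H^{n-1}+2t(a+t)d .$$

Now cut by $n-1$ general hyperplanes. We obtain a smooth curve $\Gamma$ of degree $d$ on an integral surface of degree $as$ in a smooth threefold. Let $\widetilde\Gamma$ be its strict transform on the resolution in Lemma 1.5. Adjunction, Lemma 1.5 and the Hodge index theorem give
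$$c_1(N)H^{n-1}\le ad+\widetilde\Gamma^2\le ad+d^2/(as).$$
Thus $d^2/s+\|\xi\|^2=c_2(N)H^{n-2}\le d^2/s+Ca^2d$. ∎

*Proof of Theorem 1.* Here $\xi=0$ and $\eta$ is a multiple of $H^2$. Put $\ell_j=L^jH^{n-j}$. These numbers are positive, because the Gauss map of $X$ is finite. By (1) and log-concavity,
$$\ell_n\ge\sigma L^{n-2}\ge(d/s-C)\ell_{n-2}-\ell_{n-1},\qquad \ell_{n-1}\le\delta\ell_{n-2}.$$
If $K_X=L-(n+1)H$ is not big, then $\ell_n\le n(n+1)\ell_{n-1}$ by Lemma 1.1. It follows that $d\le C\delta$. By Proposition 2.3, $X$ lies on a divisor of bounded degree, and Theorem 1.2 bounds $d$. ∎

**Theorem 2.4.** *Let $\dim V=5$. The smooth threefolds $X\subset V$ covered by curves of degree at most $b$ form a bounded set.*

*Proof.* Suppose there is a sequence $X=X_\nu$ of such threefolds with $d\to\infty$. Fix a nonprincipal ultrafilter on the indices. All limits are taken along it, and all assertions are meant for almost all $\nu$.

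Call a sequence of varieties, maps or divisors *bounded* if it is defined by boundedly many equations of bounded degree in a fixed projective space. This is the same as an object over the ultrapower of $\mathbb C$, a field isomorphic to $\mathbb C$. Hence resolution, flattening and Theorem 1.4 apply to bounded objects and produce bounded objects. Their intersection numbers do not depend on $\nu$.

A subvariety of a bounded variety is *generic* if it lies in no bounded proper closed subset. Generic subvarieties have strict transforms on all bounded birational models, and we keep their names on those models. We omit pullback symbols for divisor classes.

Choose an irreducible surface $Y$ in the Chow variety of $V$ whose curves cover $X$, and whose general member $F$ is integral of degree at most $b$. Let $X'\subset Y\times X$ be the irreducible total space, and let $A$ be the hyperplane class of the Chow embedding.

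Since $F$ moves in a covering family, $K_XF\le2g(F)-2$. Thus $LF\le C$. By Theorem 1.2, $X$ is generic in $V$. Proposition 2.3 then gives $\delta=o(d)$, and (2) gives $\delta\to\infty$.

We need five lemmas before finishing the proof.

Let $T\to X'$ be a map from a smooth projective curve, with $T\to Y$ nonconstant. Assume that its general point gives an integral curve with a smooth marked point, and that these curves sweep out a surface through a very general point of $X$.

Let $Z\to T$ be the minimal resolution of the normalization of the irreducible total space in $T\times X$. We identify $T$ with the section given by the marked points. Note that $A\cdot T=H^2Z$.

**Lemma 2.5.**

1. $|[X]\cdot Z|\le C\delta\,H^2Z$.
2. $\delta^2\le Cd$.
3. $\delta\,H^2Z\le C(L+H)\cdot T$.

*Proof.* The swept surface moves in $X$, so it cuts a nef curve on a general hyperplane section. Apply Lemma 1.1(1) on that section, first with $P=H$ and then with $P=L$. We get
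$$LHZ\le2\delta\,H^2Z,\qquad (L^2H)(H^2Z)\le2\delta d\,LHZ. \tag{3}$$
On $Z$, the same lemma gives $(L^2Z)(HF)\le2(LHZ)(LF)$. Thus $0\le\sigma Z\le L^2Z\le C\delta H^2Z$, and formula (1) proves the first assertion.

Suppose $\delta^2/d\to\infty$. Then $\|\xi\|=o(d)$ by Proposition 2.3, so $[X]\cdot Z=(d/s+o(d))H^2Z$. This contradicts the first assertion, since $\delta=o(d)$. The second assertion follows.

By (2) we now have $L^2H\ge\delta^2d/C$, so (3) gives
$$\delta\,H^2Z\le C\,LHZ. \tag{4}$$
A generic projection to $\mathbb P^2$ maps the total space finitely and birationally onto a divisor of bidegree $(H^2Z,HF)$ in $T\times\mathbb P^2$. This divisor is smooth at the general point of the section. By Lemma 1.5,
$$-T^2=K_{Z/T}\cdot T\le m,\qquad\text{where } m=H^2Z+b\,HT .$$
Therefore $P=T+mF$ is nef on $Z$, with $P^2\ge m$ and $HP\le(b+1)m$. Lemma 1.1(1) gives
$$LHZ\le2(b+1)(LT+m\,LF)\le C(LT+HT+H^2Z).$$
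Substitute this in (4). Since $\delta\to\infty$, the term $H^2Z$ can be absorbed on the left. ∎

From now on $\delta d=o(d^2)$, and $\lim\sigma H/d^2\ge1/s$ by (2).

**Lemma 2.6.** *The map $X'\to X$ is birational. Moreover $AH^2X'=O(d)$ and $(A+H)^3X'=O(d)$.*

*Proof.* Suppose the map is not birational, and let $F_0$ be a very general member of $Y$. Its preimage in $X'$ has a component which dominates $F_0$, of degree $e$ say, and is not contracted in $Y$. Let $T$ be the normalization of this component.

Take a general point $x\in F_0$ and a general linear space of codimension two through $x$. The curves meeting this space form a hyperplane section of the Chow variety. It contains the $e$ points of $T$ over $x$, but not all of $T$. By Lemma 2.5(3),
$$e\le A\cdot T=H^2Z\le Ce\,(L+H)F_0/\delta .$$
This is impossible, because $\delta\to\infty$.

Next let $T$ be the lift of a very general curve section of $X$. Then $(L+H)T=(\delta+1)d$, so $AH^2X'=H^2Z\le Cd$. The last estimate follows by log-concavity. ∎

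**Lemma 2.7.** *Let $\pi:U\to V$ be a dominant morphism of bounded irreducible projective varieties. Let $X''\subset U$ be a generic threefold mapping onto $X$. Let $|D|$ be a bounded base point free system defining a birational morphism, with $D-H$ effective and $D^3X''=O(d)$. Put*
$$v=\lim D^3X''/d,\qquad w=\lim\sigma DX''/d^2 .$$
*If $w>0$, then $\dim U=5$ and $w\,D^5\le c_0v^2$, where $c_0$ is an absolute constant.*

*Proof.* Let $\overline X$ be the birational image of $X''$ under $|D|$. We claim that $\sigma_2(\overline X)\ge\sigma DX''$.

Let $R\subset X$ be the ramification curve of a generic projection $X\to\mathbb P^4$. By Kleiman's theorem, its preimage on a resolution of $X''$ is generically reduced of class $\sigma$. Each component of this preimage meets any dense open set chosen beforehand.

Since $D-H$ is effective, the composite $X''\to\mathbb P^4$ agrees on a dense open set with a linear projection of $\overline X$. The ramification locus of this projection therefore meets a general hyperplane in at least $\sigma DX''$ isolated points. They are cut out by a Schubert condition of the expected codimension, so they persist when the centre of projection is made general. This proves the claim.

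By Proposition 2.1, a generic projection of $\overline X$ to $\mathbb P^6$ lies on a hypersurface of degree at most $c_0v^2/w$. This hypersurface is bounded. Since $X''$ is generic, it contains the projection of the image of $U$.

That projection is all of $\mathbb P^6$ if $\dim U\ge6$. It is an irreducible hypersurface of degree $D^5$ if $\dim U=5$. The lemma follows. ∎

Let $B$ be a bounded irreducible subvariety of the Chow variety which contains $Y$ and has least possible dimension. Let $U\subset B\times V$ be its irreducible total space, with projections
$$B\xleftarrow{\ \varphi\ }U\xrightarrow{\ \pi\ }V .$$
Then $Y$ is generic in $B$. Also $X'$ is generic in $U$, because the fibres contained in a proper closed subset of $U$ are not dense in $B$. Since $X$ is generic, $\pi$ is dominant.

Lemma 2.7, applied to $X'$ and $D=A+H$, gives $\dim U=5$. Hence $\dim B=4$ and $\pi$ is generically finite. After a bounded birational modification, $B$ is smooth and $\varphi$ is flat. The system $|A|$ remains free and birational.

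Let $X_1,\dots,X_r$ be the components of $\pi^{-1}(X)$ that dominate $X$. They are generic threefolds in $U$, and $r\le\deg\pi$. Since $H$ is big on $U$, we have $(A+H)^3X_i=O(d)$.

**Lemma 2.8.** *For every $i$ we have $\sigma AX_i=o(d^2)$.*

*Proof.* The classes $[X]/d$ lie in a compact subset of the real span of the algebraic classes in $H^4(V,\mathbb R)$. Put
$$\alpha=\lim[X]/d,\qquad\theta=\varphi_*\pi^*\alpha,\qquad\kappa=\lim\sum_iA^3X_i/d .$$
Then $\theta$ is a real combination of bounded divisors on $B$. It is the normalized limit of the classes of the loci of curves meeting $X$. We first show that $\kappa=0$.

*Step 1: $\theta H^2X'=o(d)$.* Let $Z$ be the surface attached to a very general curve section of $X$, as in Lemma 2.6. Then $H^2Z=O(d)$, and $\theta H^2X'=\alpha\cdot Z$. By Lemma 2.5(1),
$$\alpha\cdot Z=\tfrac1d[X]\cdot Z+o(d)=O(\delta)+o(d)=o(d).$$

*Step 2: if $|P|$ is a bounded free and big system on a smooth model $B'\to B$, then*
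$$\theta P^3\ge\lim\sum_iP^3X_i/d. \tag{5}$$
Take a smooth bounded model $U'$ of $U$ mapping to $B'$. Let $S\subset U'$ be the smooth surface cut by three general members of $|P|$. Then $\theta P^3=\lim[X]\cdot S/d$.

The ideal of $X$ pulls back on $S$ to $\mathcal J(-E)$. Here $\mathcal J$ defines a finite scheme containing the $\sum P^3X_i$ points of $S\cap\bigcup X_i$. The divisor $E$ is a combination of restrictions of $\pi$-exceptional divisors of $U'$.

The coefficients of $E$ are bounded. Indeed, a local equation of the smooth variety $X$ can be taken as a coordinate on $V$. If it vanishes to order $m$ along a divisor of $U'$, the Jacobian of $U'\to V$ vanishes there to order at least $m-1$.

The residual intersection formula [F, §9.1] now gives
$$[X]\cdot S\ge c_1(N)E-E^2+\sum_iP^3X_i .$$
Since $c_1(N)+2tH$ is nef and $E$ is bounded, $c_1(N)E-E^2$ is bounded below. This proves (5). By Theorem 1.4(1), $\theta$ is pseudoeffective.

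*Step 3: $\kappa=0$.* Fix $\lambda>0$. Choose a bounded $\mathbb Q$-divisor $G$ on $B$ such that $G-A-\lambda\theta$ is ample and sufficiently small. By Step 1 and Lemma 2.6,
$$\lim\,(G+H)H^2X'/d\le C_1,$$
with $C_1$ independent of $\lambda$.

Let $P_j$ be the moving part of $|jG|$. Since $G-A$ is big and $|A|$ is free, $P_j-jA$ is effective for sufficiently divisible $j$. The $X_i$ are generic, so $P_j^3X_i\ge j^3A^3X_i$. By Theorem 1.4(2) and (5),
$$\operatorname{vol}G=\lim_jP_j^3G/j^3\ge\lambda\kappa. \tag{6}$$

Now apply Lemma 2.7 to $X'$ and $D=P_j+jH$, on a suitable model of $U$. We have $D^5\ge jP_j^4$ and $w\ge j/s$. Since $X'$ is generic, $DH^2X'\le j(G+H)H^2X'$. Log-concavity then gives $v\le(jC_1)^3$. Hence
$$P_j^4/j^4\le c_0sC_1^6 .$$
Letting $j\to\infty$ and using (6), we find $\lambda\kappa\le c_0sC_1^6$ for every $\lambda$. So $\kappa=0$.

*Step 4.* Apply Lemma 2.7 to $X_i$ and $D=H+\lambda A$, where $\lambda$ is a positive integer. Then $D^5\ge\lambda^4$. Since $\kappa=0$, we have $v\le C\lambda^2$. Therefore
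$$\lambda^5\lim\sigma AX_i/d^2\le C\lambda^4$$
for every $\lambda$, and the limit is zero. ∎

**Lemma 2.9.** *Let $\Sigma\subset V$ be a bounded closed set of codimension at least two, and let $W$ be a bounded effective divisor on $V$. Let $D$ be the part of $W|_X$ supported in $\Sigma$. Then $\sigma D=O(\delta d)$.*

*Proof.* Stratify $\Sigma$ into smooth locally closed pieces. We obtain finitely many pairs $(f_1,f_2)$ of forms of one bounded degree $u$, with the following property. Every point of $\Sigma$ is a common zero of some pair whose differentials are independent on $T_V$ at that point.

By splitting $D$ into boundedly many parts, we may assume that one pair serves at the general point of every component of $D=\sum m_iD_i$.

Neither form vanishes identically on $X$, since $X$ is generic. On a resolution $\widetilde X\to X$ of their pencil, write $f_k=g_kh$. Here $g_1,g_2$ generate a line bundle $\mathcal O(P)$, and $uH-P$ is effective.

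On the strict transform $\widetilde D_i$, consider
$$g_2\,df_1-g_1\,df_2 .$$
This is a nonzero section of the pullback of $\Omega_V$ twisted by $uH+P$. It vanishes on $T_X$, because $df_k|_{T_X}=g_k\,dh$ at the general point of $D_i$. So it gives a nonzero map $N\to\mathcal O(uH+P)$ on $\widetilde D_i$.

By Lemma 2.2 on a resolution of $\widetilde D_i$,
$$c_2(N(t))D_i\le c_1(N(t))\,\big((u+t)H+P\big)\,\widetilde D_i .$$
Multiply by $m_i$ and add. The classes $c_1(N(t))$, $H$ and $P$ are nef, and $\sum m_i\widetilde D_i\le W|_{\widetilde X}\equiv aH$ with $a$ bounded. Thus
$$c_2(N(t))D\le a(2u+t)\,c_1(N(t))H^2=O(\delta d).$$
By (1), $\sigma-c_2(N(t))$ is a fixed combination of $LH$ and a class from $V$. Its intersection with $D$ is also $O(\delta d)$. ∎

We return to the proof of Theorem 2.4. Let $W$ be the pushforward to $V$ of a general member of $|A|$ on $U$. It is a nonzero bounded effective divisor. Since $NS(V)$ has rank one, $W\equiv aH$ for a constant $a>0$. Hence
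$$\lim\sigma W/d^2\ge a/s>0 .$$

On the other hand, $\pi$ is finite and flat over the complement of a bounded closed set $\Sigma$ of codimension at least two. It is also étale over the general point of $X$. So on $X\setminus\Sigma$ the divisor $W|_X$ is the sum of the pushforwards of the divisors $A|_{X_i}$. By Lemmas 2.8 and 2.9,
$$\sigma W\le\sum_i\sigma AX_i+O(\delta d)=o(d^2).$$
This contradiction proves Theorem 2.4. ∎

*Proof of Theorem 2.* Suppose there is a sequence of such $n$-folds $X_\nu$ of unbounded degree. Chow varieties are proper, so every point of $X_\nu$ lies on an $(n-2)$-dimensional subvariety of $X_\nu$ of degree at most $b$.

Cut by a very general linear space of codimension $n-3$. The section of $V$ is a smooth fivefold with Néron–Severi group $\mathbb Z$, by the Lefschetz theorem. The sections of the $X_\nu$ are smooth threefolds of unbounded degree, covered by curves of degree at most $b$. This contradicts Theorem 2.4. ∎

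*Proof of Corollary 3.* If $K_X+\varepsilon H$ is not big, then $K_X+\frac\varepsilon2H$ is not pseudoeffective. By [BDPP], $X$ is covered by curves $\Gamma$ with $-K_X\Gamma>\frac\varepsilon2H\Gamma$. By [MM], every point of such a curve lies on a rational curve of degree at most $6H\Gamma/(-K_X\Gamma)<12/\varepsilon$. Theorem 2.4 then bounds the degree of $X$. ∎

## References

[AS] E. Arrondo, I. Sols, *On congruences of lines in the projective space*, Mém. Soc. Math. France 50 (1992).

[BCD] V. Beorchia, C. Ciliberto, V. Di Gennaro, *Canonical map of low codimensional subvarieties*, J. Pure Appl. Algebra 197 (2005).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[BOSS] R. Braun, G. Ottaviani, M. Schneider, F.-O. Schreyer, *Boundedness for non-general type 3-folds in $\mathbb P_5$*, in Complex Analysis and Geometry, Plenum, 1993.

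[CCZ] N. Chen, B. Church, J. Zhao, *Curves on complete intersections and measures of irrationality*, preprint, 2024.

[CD] C. Ciliberto, V. Di Gennaro, *Boundedness for codimension two subvarieties*, Internat. J. Math. 13 (2002).

[CP] M. Chardin, P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. 8 (1999); erratum, ibid. 11 (2002).

[dC] M. A. de Cataldo, *A finiteness theorem for low-codimensional nonsingular subvarieties of quadrics*, Trans. Amer. Math. Soc. 349 (1997).

[EP] G. Ellingsrud, C. Peskine, *Sur les surfaces lisses de $\mathbb P_4$*, Invent. Math. 95 (1989).

[F] W. Fulton, *Intersection Theory*, Springer, 1984.

[FO] M. L. Fania, G. Ottaviani, *Boundedness for codimension two submanifolds of quadrics*, Collect. Math. 49 (1998).

[K] S. Kleiman, *About the conormal scheme*, in Lecture Notes in Math. 1092, Springer, 1984.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.

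[MM] Y. Miyaoka, S. Mori, *A numerical criterion for uniruledness*, Ann. of Math. 124 (1986).

[S] M. Schneider, *Boundedness of low-codimensional submanifolds of projective space*, Internat. J. Math. 3 (1992).

[W] M. Walsh, *The polynomial method over varieties*, Invent. Math. 222 (2020).
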